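\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\wt}{\widetilde}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A two-sided formula for the singular vectors of an arbitrary matrix under Gaussian noise and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
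\maketitle

\begin{abstract}
We determine, up to absolute constant factors, how each singular vector of $A+\Delta A$ is spread over the singular vectors of $A$ when $\Delta A$ has i.i.d.\ Gaussian entries. The formula holds for every real matrix $A$, every noise level and every pair of indices. It needs no assumption on the gaps, the rank, the aspect ratio or the regularity of the spectrum, and it loses no logarithmic factor. From it we obtain matching upper and lower bounds, for each individual matrix, on the Frobenius $\sin\Theta$ distance, on the row-wise error of singular subspaces and on the error of the truncated SVD.
\end{abstract}

\section{Introduction}

Principal component analysis, matrix denoising and spectral clustering all compute the singular value decomposition (SVD) of a noisy matrix $\wt A=A+\Delta A$ in place of that of $A$. Write $A=U\Sigma V^T$ and $\wt A=\wt U\wt\Sigma\wt V^T$. The effect of the noise on the singular vectors is recorded in the overlap matrices $U^T\wt U$ and $V^T\wt V$, and every $\sin\Theta$ distance is the norm of one of their blocks.

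The theorems of Davis--Kahan \cite{DK} and Wedin \cite{We} bound such a block by the ratio of $\|\Delta A\|$ to a spectral gap. For random noise there are better bounds when $A$ has low rank \cite{CZ,OVW}, and under gap conditions when it does not \cite{Zh,LM,MV}. Lyu and Wang \cite{LW}, whose paper is our starting point, gave an exact expression for the entries of the overlap matrices, with denominators $\wt\sigma_j^2-\sigma_i^2$. When the gap dominates $\|\Delta A\|$ they expand it in a series, and they obtain row-wise bounds for full-rank matrices under Gaussian noise. They also study the stability of the truncated SVD. These results are upper bounds, and they lose their force as the gaps close. For a matrix with slowly decaying singular values they do not reveal the true size of the error.

Random matrix theory offers a complementary picture as the dimension tends to infinity. Limiting overlaps are known for finitely many spikes \cite{BGN}, for a critical spike in the complex Hermitian model \cite{BW}, and, after averaging over indices, for signals with a limiting spectral distribution \cite{Bi,AB,LMG}. For symmetric matrices, Benigni \cite{Be} found the asymptotic law of individual bulk eigenvectors under a regularity hypothesis on the spectrum; see also \cite{vSW}. Each of these results covers one regime.

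In this paper we give one formula that holds in all regimes and all dimensions. It determines the mean square of every entry of $U^T\wt U$ and of the first $n$ columns of $V^T\wt V$, for an $n\times m$ matrix with $n\le m$, up to absolute constants. We know of no earlier result of this kind. The formula and its consequences are stated in Section~\ref{sec:2}. Section~\ref{sec:3} presents the tool behind them, and Section~\ref{sec:4} contains the proofs.

\section{Two-sided perturbation results on the SVD}\label{sec:2}

\subsection{The size of every overlap}

Let $A\in\R^{n\times m}$. Transposing if necessary, we assume $n\le m$ and put $\nu=m-n$. The singular values of $A$ are $\sigma_1\ge\dots\ge\sigma_n\ge0$, and we set $\sigma_i=0$ for $n<i\le m$ and $\lambda_i=\sigma_i^2$. The columns of the orthogonal matrices $U$ and $V$ are $u_1,\dots,u_n$ and $v_1,\dots,v_m$. A tilde marks the same objects for $\wt A=A+\Delta A$, where $\Delta A$ has i.i.d.\ $N(0,\sigma^2)$ entries and $\sigma>0$. The letters $c,C$ denote positive absolute constants, and $\lesssim$, $\asymp$ and $O(\cdot)$ hide only such constants.

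For $w=X+iY$ with $Y>0$, define
\begin{gather}
F=\sum_{k=1}^n\frac1{|w-\lambda_k|^2},\qquad b=\sqrt{|w|^2+\nu/F},\qquad b'=\frac{|w|^2}{b},\notag\\
\T(w)=\Big(\sum_{k=1}^n\frac{\lambda_k+b}{|w-\lambda_k|^2}\Big)^{-1},\qquad
\N(w)=\sum_{k=1}^n\Big(\arg(w-\lambda_k)+\frac{Y(\lambda_k-b)}{|w-\lambda_k|^2}\Big)+\nu\arg(w+b).\label{eq:TN}
\end{gather}
All arguments here lie in $(0,\pi)$.

\begin{proposition}\label{prop:w}
For each $1\le j\le n$ there is exactly one point $w_j$ in the upper half-plane with
\[
\T(w_j)=\sigma^2,\qquad \N(w_j)=\pi\big(j-\tfrac12\big).
\]
It depends smoothly on $A$ and $\sigma^2$.
\end{proposition}

Let $b_j,b_j'$ be the values of $b,b'$ at $w_j$, and set
\begin{equation}\label{eq:pq}
p_{ij}=\frac{\sigma^2(\sigma_i^2+b_j)}{|w_j-\sigma_i^2|^2}\quad(i\le n),\qquad
q_{ij}=\frac{\sigma^2(\sigma_i^2+b_j')}{|w_j-\sigma_i^2|^2}\quad(i\le m).
\end{equation}
Since $bF=b'F+\nu/b$, we have $\sum_ip_{ij}=\sum_iq_{ij}=1$.

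\begin{theorem}[Overlap formula]\label{thm:main}
For every $A$, every $\sigma>0$, every $j\le n$ and every $i$,
\[
\E\ip{u_i}{\wt u_j}^2\asymp p_{ij},\qquad \E\ip{v_i}{\wt v_j}^2\asymp q_{ij}.
\]
More generally, for every fixed $x\in\R^n$ and every integer $k\ge1$,
\begin{equation}\label{eq:main}
c\sum_ip_{ij}\ip x{u_i}^2\le \E\ip x{\wt u_j}^2\le\big(\E\ip x{\wt u_j}^{2k}\big)^{1/k}\le C_k\sum_ip_{ij}\ip x{u_i}^2,
\end{equation}
where $C_k$ depends only on $k$. The same holds for $x\in\R^m$ with $v,q$ in place of $u,p$.
\end{theorem}

\begin{remark}
Replacing both $w_j$ and $b_j$ by $\sigma_j^2$ in \eqref{eq:pq} gives $\sigma^2(\sigma_i^2+\sigma_j^2)/(\sigma_i^2-\sigma_j^2)^2$. This is the variance of the term linear in $\Delta A$ in the formula of \cite{LW}. The theorem says that, up to constants, all higher-order effects amount to moving $\sigma_j^2$ to the complex point $w_j$ and adjusting $b_j$ accordingly. This remains true when the perturbation series diverges.
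\end{remark}

The formula is shorter for square and for symmetric matrices. Put $\chi(\varphi)=\varphi-\sin\varphi\cos\varphi$.

\begin{corollary}\label{cor:sq}
\textup{(a)} If $n=m$, then $p_{ij}=q_{ij}\asymp\sigma^2/|z_j-\sigma_i|^2$, where $z_j$ is the unique solution in the open first quadrant of
\begin{equation}\label{eq:sq}
\frac{\sigma^2}2\sum_{k,\pm}\frac1{|z\pm\sigma_k|^2}=1,\qquad\sum_{k,\pm}\chi(\arg(z\pm\sigma_k))=\pi\big(j-\tfrac12\big).
\end{equation}
\textup{(b)} Let $H$ be real symmetric with eigenvalues $a_1\ge\dots\ge a_n$ and orthonormal eigenvectors $u_i$. Add symmetric noise with independent centered Gaussian entries on and above the diagonal, of variance $t$ off the diagonal and $2t$ on it. Then the $j$th perturbed eigenvector satisfies $\E\ip{u_i}{\wt u_j}^2\asymp t/|z_j-a_i|^2$, where $z_j$ is the unique solution in the upper half-plane of
\[
t\sum_k|z-a_k|^{-2}=1,\qquad\sum_k\chi(\arg(z-a_k))=\pi\big(j-\tfrac12\big).
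\]
\end{corollary}

The Lorentzian shape of \eqref{eq:pq} is the one predicted by free probability \cite{Bi,AB,LMG}. In that language $w_j$ is the value of the subordination function at the $(j-\frac12)$th quantile of the signal-plus-noise law \cite{DS}; our proofs do not use this interpretation. What is new is that the prediction has the right order for every finite matrix and every single index. Table~\ref{tab} gives a comparison. Several of the works listed allow non-Gaussian noise, and the asymptotic ones identify exact constants. Theorem~\ref{thm:main} does neither.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
\hline
 & Full-rank $A$ & No gap needed & Non-asymptotic & Two-sided for each $A$\\
\hline
\cite{CZ,OVW} & no & no & yes & no\\
\cite{LW,Zh,LM} & yes & no & yes & no\\
\cite{AB,Be,LMG} & yes & yes & no & for regular spectra\\
This paper & yes & yes & yes & yes\\
\hline
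\end{tabular}
\caption{Results on singular vectors and eigenvectors under random noise.}\label{tab}
\end{table}

\subsection{The $\sin\Theta$ distance and the row-wise error}

Fix $1\le r<n$, and split $U=(U_1\ U_2)$ after its $r$th column. Do the same for $V,\wt U,\wt V$, and let $\Sigma_1,\Sigma_2$ be the corresponding blocks of $\Sigma$. The matrix $U_2U_2^T\wt U_1$ is the part of $\wt U_1$ that leaves the true subspace. It is the main term in the $\ell_{2,\infty}$ analysis of \cite{LW}.

\begin{corollary}\label{cor:sin}
For every $A$, $\sigma$ and $r$,
\[
\E\|\sin\Theta(U_1,\wt U_1)\|_F^2\asymp\sum_{j\le r<i}p_{ij},\qquad
\E\|e_l^TU_2U_2^T\wt U_1\|^2\asymp R_l:=\sum_{j\le r<i}p_{ij}U_{li}^2\quad(l\le n).
\]
Moreover, $\max_lR_l\lesssim\E\|U_2U_2^T\wt U_1\|_{2,\infty}^2\le C_k\big(\sum_lR_l^k\big)^{1/k}$ for every integer $k\ge1$. The same holds for $V$ with $q$ in place of $p$, and for any set of indices in place of $\{1,\dots,r\}$.
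\end{corollary}

\subsection{The error of singular value truncation}

Let $A_r=U_1\Sigma_1V_1^T$, and define $\wt A_r$ likewise. The deterministic bound of \cite{LW} implies
\begin{equation}\label{eq:LW}
\|\wt A_r-A_r\|_F^2\lesssim r\|\Delta A\|^2+r\sigma_{r+1}^2\min\Big\{1,\frac{\|\Delta A\|^2}{(\sigma_r-\sigma_{r+1})^2}\Big\}.
\end{equation}
Under Gaussian noise we can give the true order of this error.

\begin{theorem}\label{thm:trunc}
For every $A$, $\sigma$ and $1\le r<n$,
\[
\E\|\wt A_r-A_r\|_F^2\asymp\sigma^2rm+\sigma_{r+1}^2\Big(\sum_{j\le r<i\le n}p_{ij}+\sum_{j\le r<i\le m}q_{ij}\Big).
\]
\end{theorem}

Example 1 in Section~\ref{sec:ex} shows that \eqref{eq:LW} can be too large by a factor of order $n/\log n$.

\section{An exact formula for the motion of $w_j$}\label{sec:3}

We add the noise gradually, as a matrix Brownian motion. This viewpoint goes back to Dyson and, for singular values, to Bru \cite{Br}; it was used for perturbation bounds in \cite{LM,MV}. It is also known that the resolvent is nearly constant along the characteristic curves of this flow \cite{vSW,HL}. A fixed characteristic, however, loses track of the $j$th singular value. Our device is to recompute $w_j$ at every instant from the current matrix and the remaining variance. We show that the resulting predictions \eqref{eq:pq} are nearly conserved.

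\subsection{First-order formula}

Put $\beta(\lambda)=1/(w-\lambda)$ and $\beta_k=\beta(\lambda_k)$. Unmarked sums run over $k\le n$. Let
\[
g=\sum\beta_k,\quad F_1=\sum\lambda_k|\beta_k|^2,\quad\tau=\T(w)=\frac1{F_1+bF},\quad a=1+\tau g,\quad a'=a+\frac{\tau\nu}w,\quad E=waa'.
\]
From $g=\bar wF-F_1$ and $\nu=F(b^2-|w|^2)$ we get
\begin{equation}\label{eq:a}
a=\tau F(\bar w+b),\qquad wa'=\tau Fb(w+b),\qquad E=\tau^2F^2b|w+b|^2>0.
\end{equation}
One should think of $E$ as the predicted value of $\wt\sigma_j^2$. Define
\[
L(\lambda)=\beta|\beta|^2\,(b^2+bw+|w|^2+b\lambda),\qquad D=\sum\beta_k|\beta_k|^2(b^2+2b\lambda_k+\bar w\lambda_k).
\]
For a function $h$ of one real variable, let
\[
\K[h]=\nu\sum_kh(\lambda_k)+\sum_{k,l}\frac{\lambda_kh(\lambda_k)-\lambda_lh(\lambda_l)}{\lambda_k-\lambda_l},
\]
where a quotient with $\lambda_k=\lambda_l$ is read as a derivative.

\begin{theorem}\label{thm:diff}
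We have $D\ne0$. Regarding $\tau,\N,E$ as functions of $(w,\lambda_1,\dots,\lambda_n)$,
\begin{align}
D\,dw&=\sum L(\lambda_k)\,d\lambda_k+\frac b{\tau^2}\,d\tau+\frac{i|w+b|^2}{2Y^2}\,d\N,\label{eq:dw}\\
Fb\,d\log E&=\sum|\beta_k|^2d\lambda_k+\frac{bF-F_1}\tau\,d\tau-\frac{d\N}Y.\label{eq:dE}
\end{align}
Moreover,
\begin{equation}\label{eq:K}
\K[L]=(\nu+2wg)D+\frac b{\tau^2},\qquad\K[|\beta|^2]=\frac{bF-F_1}\tau.
\end{equation}
\end{theorem}

To use \eqref{eq:dw} we need a lower bound on $|D|$. Introduce
\begin{gather*}
\ell=\operatorname{dist}(w,[0,\infty)),\qquad\rho=\frac b{\ell^2},\qquad S=\sum(b+\lambda_k)^2|\beta_k|^4,\\
\psi=\arg(w+b)\in\Big(0,\frac\pi2\Big),\qquad y=\sqrt b\,\sin\psi,\qquad\gamma=\frac y\tau=\frac{YFb}{\sqrt E},\qquad\kappa=\frac{y^2}\tau=\tau\gamma^2.
\end{gather*}
Informally, $\gamma$ is the predicted density of singular values near $\wt\sigma_j$. Note that $\ell=Y$ if $X\ge0$ and $\ell=|w|$ if $X<0$. In both cases $b\sin\psi\le\ell\le|w|\le b$. Hence, for all $\lambda\ge0$,
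\begin{equation}\label{eq:elem}
1\le(b+\lambda)|\beta(\lambda)|\le\frac{3b}\ell,\qquad(b+\lambda)|\beta(\lambda)|^2\le3\rho,\qquad\frac1\ell\le\rho\le\frac1{y^2}.
\end{equation}
We write $p_i=\tau(\lambda_i+b)|\beta(\lambda_i)|^2$ and $q_i=\tau(\lambda_i+b')|\beta(\lambda_i)|^2$.

The next lemma explains the half-integer in Proposition~\ref{prop:w}. This choice keeps $D$ away from zero for every spectrum, including near edges and nearly closed gaps.

\begin{lemma}\label{lem:nd}
Suppose that $\N(w)=\pi(j-\frac12)$ with $1\le j\le n$. Then:
\begin{enumerate}
\item[(i)] $\kappa\ge Fby^2\gtrsim1$ and $E\gamma^2\gtrsim\nu$.
\item[(ii)] $|D|\gtrsim\ell S+b/(\ell y^2)$. If $X<0$, also $|D|\gtrsim b\sum(b+\lambda_k)|\beta_k|^3$.
\item[(iii)] $p_j\gtrsim\kappa^{-3}$.
\item[(iv)] If $b>2|w|$, then $E\le3\tau\nu$ and $b/b'\lesssim\nu$.
\end{enumerate}
\end{lemma}

\subsection{Nearly conserved quantities}

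Let $M_s=A+W_s$, where the entries of $W_s$ are independent standard Brownian motions. Fix $j$, a time $T>0$, and unit vectors $x\in\R^n$, $x'\in\R^m$. For $0\le s<T$, let $w$ be the point $w_j$ for the matrix $M_s$ and the variance $\tau=T-s$. All the quantities above become random processes. The predictions at time $s$ are
\[
P_s=\sum_{i\le n}p_i\ip x{u_i(M_s)}^2,\qquad Q_s=\sum_{i\le m}q_i\ip{x'}{v_i(M_s)}^2.
\]

\begin{theorem}\label{thm:cons}
Each of $\log P$, $\log Q$ and $\log\gamma$ has a differential $dZ+R\,ds$, where $Z$ is a continuous local martingale and
\[
d\langle Z\rangle\lesssim\rho\,ds,\qquad|R|\lesssim\rho.
\]
For $\log E$ the same holds with $d\langle Z\rangle\lesssim\rho\,ds/(1+\nu)$ and $|R|\lesssim\ell^{-1}+\rho/\sqrt{1+\nu}$.
\end{theorem}

Since $\rho\le(T-s)^{-2}\gamma^{-2}$ and $\gamma$ is itself nearly conserved, the accumulated error stays bounded until $T-s$ is of order $\gamma^{-2}$. At that point $\kappa\asymp1$, and Lemma~\ref{lem:nd}(iii) shows that the $j$th singular vector carries a fixed share of the prediction.

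\subsection{Examples}\label{sec:ex}

We solve \eqref{eq:sq} in two cases with $n=m\ge2$.

\medskip\noindent\textbf{Example 1: separated singular values.} Suppose that $\sigma^2\sum_{k\ne j}(\sigma_j-\sigma_k)^{-2}+\sigma^2/\sigma_j^2$ is below a small absolute constant. Consider the region $\sigma/2\le|z-\sigma_j|\le\sigma$, $\pi/4\le\arg(z-\sigma_j)\le3\pi/4$. There the left sides of \eqref{eq:sq} are close to $\sigma^2/(2|z-\sigma_j|^2)$ and $\pi(j-1)+\chi(\arg(z-\sigma_j))$. By the Poincar\'e--Miranda theorem the region contains $z_j$, so $p_{ij}\asymp\sigma^2/(\sigma^2+(\sigma_i-\sigma_j)^2)$.

For instance, let $\sigma_k=C\sigma(n-k+1)$ with $C$ a large constant, and $r=\lfloor n/2\rfloor$. Then $\E\|\sin\Theta\|_F^2\asymp\log n$ and $\E\|\wt A_r-A_r\|_F^2\asymp\sigma^2n^2\log n$. Here Wedin's bound is trivial, and the right side of \eqref{eq:LW} is of order $\sigma^2n^3$.

\medskip\noindent\textbf{Example 2: a spike at the detection threshold.} Let $\sigma=1$ and let $A$ have rank one with $\sigma_1=\sqrt n$. Write $z_1=\sqrt n+\zeta$. The second equation in \eqref{eq:sq} forces $\Re\zeta>0$ and $\arg z_1\lesssim n^{-1/3}$. The first gives $|\zeta|^{-2}\asymp1-(n-1)/|z_1|^2$. Thus $1\lesssim|\zeta|\lesssim\sqrt n$, so that $\Im\zeta\lesssim n^{1/6}$ and $\Re\zeta/\sqrt n\lesssim|\zeta|^{-2}\lesssim|\zeta|/\sqrt n$. It follows that $|\zeta|\asymp n^{1/6}$ and $\E\ip{u_1}{\wt u_1}^2\asymp n^{-1/3}$. This is the exponent found in \cite{BW} for the complex Hermitian model.

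\section{Proofs of the main results}\label{sec:4}

Sections~\ref{sec:41} and~\ref{sec:42} prove the deterministic statements, Section~\ref{sec:43} proves Theorem~\ref{thm:cons}, and Section~\ref{sec:44} proves Theorem~\ref{thm:main}. The applications follow in Section~\ref{sec:45}. Two lemmas are proved in the appendix.

\subsection{Proof of Theorem~\ref{thm:diff}}\label{sec:41}

Writing $b^2+2b\lambda+\bar w\lambda=b(b+\lambda)+\lambda(b+\bar w)$ gives
\begin{equation}\label{eq:ImD}
-\Im\frac D{b+\bar w}=Y\sum|\beta_k|^4\Big(\lambda_k+\frac{b(b+\lambda_k)^2}{|w+b|^2}\Big)>0,
\end{equation}
so $D\neq0$. Put $J=g(wg+\nu)$. The number $E=w+\tau(2wg+\nu)+\tau^2J$ is real and $\Im(wg)=-YF_1$. Hence $\tau\Im J=Y(F_1-bF)$, and by \eqref{eq:a},
\[
\N=\Im\Big(\sum\log(w-\lambda_k)+\tau J-\nu\log a\Big).
\]
The differential of the bracket is $(g/a)\,dE-\sum\beta_k\,d\lambda_k-J\,d\tau$. To check this, expand both expressions in $dw,dg,d\tau,d\lambda_k$ using $E=wa^2+\tau\nu a$. Also
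\begin{equation}\label{eq:Img}
\Im(g/a)=\Im g/|a|^2=-YFb/E.
\end{equation}
Taking imaginary parts yields \eqref{eq:dE}.

Next let $B=b^2+2bw+|w|^2=|w+b|^2+2ibY$. Differentiate $E=\tau^2(\tau^{-1}+g)\big(w(\tau^{-1}+g)+\nu\big)$ logarithmically and use \eqref{eq:a}:
\[
Fb|w+b|^2\,d\log E=\frac{2Fb|w+b|^2}\tau\,d\tau+F(\bar w+b)^2dw-B\Big(\frac{d\tau}{\tau^2}+\sum\beta_k^2(dw-d\lambda_k)\Big).
\]
Subtract $|w+b|^2$ times \eqref{eq:dE}. The coefficient of $d\tau$ becomes $-2ibY/\tau^2$, and direct expansion shows that
\begin{equation}\label{eq:LD}
2iYL=|w+b|^2|\beta|^2-B\beta^2,\qquad2iYD=F(\bar w+b)^2-B\sum\beta_k^2.
\end{equation}
Dividing by $2iY$ gives \eqref{eq:dw}.

Finally, $\lambda\beta=w\beta-1$ gives $\K[\beta]=J$. Taking the imaginary part gives the second identity in \eqref{eq:K}. Differentiating in $w$ gives $\K[\beta^2]=(\nu+2wg)\sum\beta_k^2-g^2$. By \eqref{eq:LD}, the first identity is then equivalent to
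\[
F(\bar w+b)^2(\nu+2wg)=2Fb|w+b|^2/\tau+B(g^2-\tau^{-2}).
\]
This follows on substituting $g=F(\bar w+b)-1/\tau$ and $\nu+2wg=FB-2w/\tau$.\qed

\subsection{Proof of Lemma~\ref{lem:nd} and Proposition~\ref{prop:w}}\label{sec:42}

\begin{proof}[Proof of Lemma~\ref{lem:nd}]
Let $\varphi_k=\arg(w-\lambda_k)$, so that $\sin\varphi_k=Y|\beta_k|$. Since $\tan\psi=Y/(b+X)$, we can rewrite \eqref{eq:TN} as
\begin{equation}\label{eq:NR}
\N=\sum\chi(\varphi_k)-\mathcal R,\qquad\mathcal R=Y(b-X)F-\nu\psi=Y^2F\tan\psi+\nu(\tan\psi-\psi)\ge0.
\end{equation}
On $(0,\pi)$ the function $\chi$ increases from $0$ to $\pi$, and
\begin{equation}\label{eq:chi}
\chi(\varphi)=\pi\mathbf 1_{\{\varphi>\pi/2\}}+\tfrac23\sin^3\varphi\cos\varphi+O(\sin^4\varphi).
\end{equation}

(i) Put $\Omega=Fb|w+b|$. Then $\nu\le2\Omega\le4Fb^2$ and $Y^2F\le2\Omega\sin^2\psi$. We claim that $\mathcal R\lesssim\Omega\sin^3\psi$. For $\psi\le\pi/4$ this follows from the last expression in \eqref{eq:NR}, and otherwise from $\mathcal R\le2bYF\le2\Omega$. As $\N$ is at distance $\pi/2$ from $\pi\mathbb Z$,
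\begin{equation}\label{eq:half}
1\lesssim Y^3\sum|\beta_k|^3+\Omega\sin^3\psi\lesssim\Omega\sin^2\psi.
\end{equation}
Hence $\kappa\ge Fby^2=Fb^2\sin^2\psi\gtrsim1$ and $E\gamma^2=\Omega^2\sin^2\psi\gtrsim\nu$.

(ii) Suppose first that $X<0$. Then $\arg\beta_k\in(-\pi,-\pi/2)$. The factor $b^2+(2b+\bar w)\lambda_k$ has argument in $[-\pi/6,0]$ and modulus at least $b(b+\lambda_k)$. So the terms of $D$ lie in a sector of opening $2\pi/3$, and $|D|\ge\frac b2\sum(b+\lambda_k)|\beta_k|^3$. By \eqref{eq:elem} this is $\gtrsim\ell S$ and $\gtrsim bF$. Also $Y^3\le4\ell by^2$ and $\Omega\sin^3\psi\le2\ell y^2F$. Thus \eqref{eq:half} gives $1\lesssim\ell y^2|D|/b$.

Now suppose that $X\ge0$. Then $\ell=Y$, $\psi\le\pi/4$ and $y^2\asymp Y^2/b$. From \eqref{eq:ImD}, $|D|\ge YS/2$. Put
\[
I=\sum(X-\lambda_k)|\beta_k|^4-\frac{(2b+X)F}{(b+X)^2}.
\]
Expanding $D$ gives
\[
\Re D=(b+X)^2I+Y^2\sum(2b+X-\lambda_k)|\beta_k|^4=(b+X)^2I+O(YS).
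\]
From $\tan\psi-\psi=\frac13\tan^3\psi+O(\psi^5)$ we get $\mathcal R=\frac23Y^3F(2b+X)/(b+X)^2+O(Y^4F/b^2)$. Since $F\le S$ and $\sum|\beta_k|^4\le S/b^2$, equations \eqref{eq:NR} and \eqref{eq:chi} give
\[
\N\equiv\tfrac23Y^3I+O(Y^4S/b^2)\pmod\pi.
\]
Therefore $1\lesssim Y^3|D|/b^2\asymp\ell y^2|D|/b$.

(iii) Let $z_+=\sqrt b\,e^{i\psi}$ and $z_-=w/z_+$. Both have imaginary part $y$, so $z_\pm=z\pm\delta$ with $\Im z=y$ and $\delta$ real. From $w=z^2-\delta^2$ we get $\Re z=Y/(2y)>0$. Then $|z_+|\ge|z_-|$ gives $\delta\ge0$.

Let $\mu_1\ge\dots\ge\mu_{n+m}$ list the numbers $\pm\sqrt{\lambda_k+\delta^2}$, $k\le n$, together with $\nu$ copies of $-\delta$. Put $\vartheta_l=\arg(z-\mu_l)$, so that $\sum_l\vartheta_l=\sum\varphi_k+\nu\psi$. By \eqref{eq:a}, $z_+a=z_-a'=\sqrt E$. Hence
\[
\sum_l\frac1{z-\mu_l}=(z_++z_-)g+\frac\nu{z_+}=\frac{2(\sqrt E-z)}\tau.
\]
Multiplying by $y$ and taking imaginary and real parts gives $\sum_l\sin^2\vartheta_l=2\kappa$ and $\sum_l\sin\vartheta_l\cos\vartheta_l=Y(bF-F_1)$. In particular, for every $w$,
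\begin{equation}\label{eq:dirac}
\N=\sum_{l=1}^{n+m}\chi(\vartheta_l).
\end{equation}
If $\vartheta_j\ge\pi/2$, then $\sin\vartheta_l\le\sin\vartheta_j$ for $l\le j$, and \eqref{eq:chi} gives $\N\ge\pi j-C\kappa\sin\vartheta_j$. If $\vartheta_j<\pi/2$, the same argument for $l\ge j$ gives $\N\le\pi(j-1)+C\kappa\sin\vartheta_j$. In both cases $\kappa\sin\vartheta_j\gtrsim1$, that is, $|z-\mu_j|\lesssim\kappa y$. Finally, $w-\lambda_j=(z-\mu_j)(z+\mu_j)$ and $|z+\mu_j|\le\sqrt b+\sqrt{\lambda_j}$. So $p_j\gtrsim\tau/(\kappa y)^2=\kappa^{-3}$.

(iv) If $b>2|w|$, then $\nu\ge\frac34Fb^2$. Using $\tau Fb\le1$ we get $E\le\frac94\tau Fb^2\le3\tau\nu$. Also $F|w|^2\ge Fby^2\gtrsim1$, so $b/b'=b^2/|w|^2\lesssim Fb^2\lesssim\nu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:w}]
By \eqref{eq:dw}, the map $w\mapsto(\T,\N)$ has an invertible derivative everywhere. Let $(A,\sigma^2)$ range over a compact set. The solutions are bounded, because $\T\to\infty$ as $|w|\to\infty$. They stay away from $[0,\infty)$, because $\ell\ge y^2\gtrsim\sigma^2$ by \eqref{eq:elem} and Lemma~\ref{lem:nd}(i). They stay away from the negative axis, where $\N\to\pi n$ by \eqref{eq:NR}.

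The functions $\T,\N$ are smooth in $(w,A)$. By the implicit function theorem, the solutions move smoothly and their number does not depend on $(A,\sigma^2)$. For $A=0$ we have $\T=|w|/\sqrt{nm}$, while $\N$ depends only on $\arg w$ and has limits $0$ and $\pi n$. It is strictly monotone since the Jacobian does not vanish. So there is exactly one solution.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}\label{sec:43}

From now on $\N=\pi(j-\frac12)$ is fixed, and $w$ is a function of $(\lambda_1,\dots,\lambda_n,\tau)$. Write $\partial_k$ and $\partial_\tau$ for the corresponding partial derivatives. By Theorem~\ref{thm:diff},
\[
\partial_kw=h(\lambda_k),\quad h=L/D,\qquad\partial_k\log E=e(\lambda_k),\quad e=|\beta|^2/(Fb).
\]
A prime on $h$ or $e$ denotes the derivative in its argument, with $w,b,F,D$ held fixed. We measure changes of $w$ in the norm $\nn\zeta=|\Re\zeta|+(\ell/Y)|\Im\zeta|$.

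\begin{lemma}\label{lem:der}
We have
\begin{gather*}
\sum\lambda_k\nn{\partial_kw}^2\lesssim\rho\ell^2,\qquad\sum\lambda_k\big(\nn{\partial_k^2w}+\nn{h'(\lambda_k)}\big)\lesssim\rho\ell,\\
\sum\lambda_k(\partial_k\log E)^2\lesssim\frac\rho{1+\nu},\qquad\sum\lambda_k\big(|\partial_k^2\log E|+|e'(\lambda_k)|\big)\lesssim\frac1\ell+\frac\rho{\sqrt{1+\nu}}.
\end{gather*}
Moreover, $\partial_\tau\log p_i$, $\partial_\tau\log q_i$ and $\partial_\tau\log\gamma$ are $O(\gamma^2)$.
\end{lemma}

The proof is in the appendix. Let $\LL$ be half the Laplacian on $\R^{n\times m}$, which is the generator of $M_s$.

\medskip\noindent\emph{Step 1: the motion of $w$ and $E$.}
Let $\Psi$ be a smooth symmetric function of the eigenvalues of $MM^T$. Where these are distinct, which is almost everywhere, the formulae of \cite{Br} read $\|\nabla\Psi\|_F^2=4\sum\lambda_k|\partial_k\Psi|^2$ and
\begin{equation}\label{eq:gen}
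\LL\Psi=\sum_k\Big(2\lambda_k\partial_k^2\Psi+\Big(\nu+1+\sum_{l\ne k}\frac{2\lambda_k}{\lambda_k-\lambda_l}\Big)\partial_k\Psi\Big).
\end{equation}
Symmetrizing the double sum gives $\LL w=\K[h]+\sum\lambda_k(2\partial_k^2w-h'(\lambda_k))$, and similarly for $\log E$. By Theorem~\ref{thm:diff},
\[
\K[h]-\partial_\tau w=\nu+2wg,\qquad\K[e]-\partial_\tau\log E=0.
\]
It\^o's formula and Lemma~\ref{lem:der} now give the assertion about $\log E$. They also give
\begin{equation}\label{eq:xi}
dw=(\nu+2wg)\,ds+d\xi,
\end{equation}
where $\Re d\xi$ has size $\ell$ and $\Im d\xi$ has size $Y$. Here we say that a differential $dZ+R\,ds$ \emph{has size} $\Xi$ if $d\langle Z\rangle\lesssim\rho\,\Xi^2ds$ and $|R|\lesssim\rho\,\Xi$.

\medskip\noindent\emph{Step 2: exact conservation laws.}
Put $G=x^T(w-MM^T)^{-1}x$ and $G'=x'^T(w-M^TM)^{-1}x'$. Since $F=-\Im g/Y$ and $F_1=-\Im(wg)/Y$, the quantities $b,b',E,\gamma$ are functions of $(w,g,\tau)$. Also
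\[
P=-\frac\tau Y\Im\big((w+b)G\big),\qquad Q=-\frac\tau Y\Im\big((w+b')G'\big).
\]
Treat $w,g,G,G',\tau$ as coordinates, and let a dot denote the derivative along the vector field
\[
\dot w=\nu+2wg,\qquad\dot g=-g^2,\qquad\dot G=-gG,\qquad\dot G'=-(g+\nu/w)G',\qquad\dot\tau=-1.
\]
Then $\dot a=-ga$ and $\dot a'=-(g+\nu/w)a'$. Hence $E$, $g/a$, $G/a$ and $G'/a'$ are constant along the field. For arbitrary $\tau$ we have $\Im E=Y\big((1-\tau F_1)^2-\tau^2b^2F^2\big)$, and $\tau=\T$ is a simple root. So the field is tangent to the hypersurface $\tau=\T$, on which our process lives. On this hypersurface, \eqref{eq:a} and \eqref{eq:Img} give
\[
P=\frac{\Im(G/a)}{\Im(g/a)},\qquad Q=\frac{\Im(G'/a')}{\Im(g/a)},\qquad\gamma=-\sqrt E\,\Im(g/a).
\]
Thus $\dot P=\dot Q=\dot\gamma=0$.

\medskip\noindent\emph{Step 3: the remainders.}
Call $d\Psi-\dot\Psi\,ds$ the remainder of $\Psi$, and call a positive $\Psi$ \emph{tame} if its remainder has size $\Psi$. By It\^o's formula, sums, products and fixed real powers of tame quantities are tame. In view of Step 2, it suffices to show that $P,Q,\gamma$ are tame. By Step 1, $\tau$, $Y$, $|w|^2$ and $E$ are tame.

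Let $K=MM^T$ and $\mathsf R=(w-K)^{-1}$. Since $dK=dW\,M^T+M\,dW^T+mI\,ds$, at fixed $w$ we have
\begin{equation}\label{eq:res}
\LL\mathsf R=\big(m+\operatorname{tr}(K\mathsf R)+gK\big)\mathsf R^2+2K\mathsf R^3=-(\nu+2wg)\,\partial_w\mathsf R-g\mathsf R+\beta''(K)K.
\end{equation}
For $K=M^TM$ the last expression holds with $-(g+\nu/w)\mathsf R$ in place of $-g\mathsf R$.

Let $f$ be $|\beta|^2=-\Im\beta/Y$ or $\lambda|\beta|^2=-\Im(w\beta)/Y$. Let $\Psi(w,M)$ be $x^Tf(K)x$ or $\operatorname{tr}f(K)$. By \eqref{eq:xi} and \eqref{eq:res}, the remainder of $\Psi$ consists of
\begin{itemize}
\item the martingale term $\ip{\nabla\Psi}{dW}$;
\item the real derivative of $\Psi$ in $w$, applied to $d\xi$;
\item the It\^o terms containing at least one derivative in $w$;
\item the term $x^TKf''(K)x\,ds$, or its trace version.
\end{itemize}
By \eqref{eq:elem}, $\lambda|f''|\lesssim\rho f$. The first and second derivatives of $f$ in $w$ are $O(f/\ell)$ and $O(f/\ell^2)$. So the remainder has size $\Xi$ whenever
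\begin{equation}\label{eq:crit}
\Psi\le\Xi,\qquad\|\nabla\Psi\|_F+\ell\,\|\nabla\partial_X\Psi\|_F+\ell\,\|\nabla\partial_Y\Psi\|_F\lesssim\sqrt\rho\,\Xi,
\end{equation}
where $\nabla$ is the gradient in $M$ at fixed $w$.

For $\Psi=F$, the square of the sum in \eqref{eq:crit} is $\lesssim\sum\lambda_k|\beta_k|^6\lesssim\rho F^2$. Thus $F$ is tame, and so are $b$, $b'$ and $\gamma=YFb/\sqrt E$.

Next let $b_*\in\{b,b'\}$ and $\Phi=\|M^T\mathsf Rx\|^2+b_*\|\mathsf Rx\|^2$. A variation $\delta M$ with $\|\delta M\|_F\le1$ gives
\begin{align*}
\delta(\mathsf Rx)&=\mathsf R\,\delta M\,M^T\mathsf Rx+\mathsf RM\,\delta M^T\mathsf Rx,\\
\delta(M^T\mathsf Rx)&=M^T\mathsf R\,\delta M\,M^T\mathsf Rx+w(w-M^TM)^{-1}\delta M^T\mathsf Rx.
\end{align*}
We have $\|\mathsf R\|\le1/\ell\le\sqrt{\rho/b_*}$, $\|\mathsf RM\|\lesssim\sqrt\rho$ and $|w|/\ell\le\sqrt{\rho b_*}$. Therefore
\[
\sqrt{b_*}\,\|\delta(\mathsf Rx)\|+\|\delta(M^T\mathsf Rx)\|\lesssim\sqrt{\rho\Phi}.
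\]
These vectors are holomorphic in the spectral parameter, and the bounds persist on the disc of radius $\ell/2$ about $w$. By Cauchy's estimate, a derivative in $w$ costs a factor $O(1/\ell)$. So \eqref{eq:crit} holds for $\|M^T\mathsf Rx\|^2$ with $\Xi=\Phi$, and for $\|\mathsf Rx\|^2$ with $\Xi=\Phi/b_*$. Since $b_*$ is tame, the product rule shows that $\Phi$ is tame. With $b_*=b$ we have $P=\tau\Phi$. The same argument with $M^T,x',b'$ in place of $M,x,b$ applies to $Q$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:44}

For the lower bound we need one more lemma, also proved in the appendix. It treats the last portion of the noise.

\begin{lemma}\label{lem:last}
For every $K\ge1$ there are $\varepsilon\in(0,1)$ and $c_K>0$ with the following property. If $\sum_{i\le m}(1+(\sigma_i-\sigma_j)^2)^{-1}\le K$ and $\sigma^2=\varepsilon$, then for all $x$,
\[
\E\ip x{\wt u_j}^2\ge c_K\sum_i\frac{\ip x{u_i}^2}{1+(\sigma_i-\sigma_j)^2}.
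\]
The same holds for the right singular vectors.
\end{lemma}

\noindent\emph{Step 1: the choice of $T$.}
Let $t=\sigma^2$, so that $M_t$ has the law of $\wt A$. Let $\gamma_*$ be the value of $\gamma$ for the matrix $A$ and the variance $t$. Put
\[
\tau_*=c_0/\gamma_*^2,\qquad T=t+\tau_*,
\]
where $c_0$ is a small absolute constant. By Lemma~\ref{lem:der}, $|\partial_\tau\gamma^{-2}|\lesssim1$. So for small $c_0$ we have $\gamma\asymp\gamma_*$ as $\tau$ runs over $[t,T]$ with $A$ fixed. By the same lemma, $p_i$ and $q_i$ change by bounded factors. Hence
\begin{equation}\label{eq:start}
\gamma_0\asymp\gamma_*,\qquad P_0\asymp\sum_ip_{ij}\ip x{u_i}^2,\qquad Q_0\asymp\sum_iq_{ij}\ip{x'}{v_i}^2,
\end{equation}
uniformly in small $c_0$. By Lemma~\ref{lem:nd}(i) we can fix $c_0$ so that also $\tau_*\le t$ and $E_0\ge12\tau_*\nu$.

\medskip\noindent\emph{Step 2: the accumulated error is bounded.}
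Let $\Gamma_s=\int_0^s\rho\,du$. By \eqref{eq:elem} and Lemma~\ref{lem:nd}(i),
\[
\rho\le\frac1{\tau^2\gamma^2}\qquad\text{and}\qquad\rho\le\frac1{\kappa\tau}\lesssim\frac1\tau.
\]
For large $\Lambda$, put $s_\Lambda=\max\{0,T-\Lambda\tau_*\}$. Let $\theta$ be the first time at which $\gamma\le\gamma_0/2$. The first bound gives $\Gamma_{\theta\wedge s_\Lambda}\lesssim1/\Lambda$. By Theorem~\ref{thm:cons} and the exponential martingale inequality, $\mathbb P(\theta\le s_\Lambda)\le e^{-c\Lambda}$. The second bound gives $\Gamma_t-\Gamma_{s_\Lambda}\lesssim\log\Lambda$. Thus $\mathbb P(\Gamma_t>C\log\Lambda)\le e^{-c\Lambda}$, and so $\E e^{k\Gamma_t}\le C_k$ for every $k$.

Let $Z$ be a continuous local martingale with $Z_0=0$ and $\langle Z\rangle\lesssim\Gamma$. The positive supermartingale $\mathcal E=\exp(\pm4kZ-8k^2\langle Z\rangle)$ satisfies $\E\sup\mathcal E^{1/2}\le2$, by the maximal inequality. Writing $e^{\pm kZ}=\mathcal E^{1/4}e^{2k^2\langle Z\rangle}$ and applying the Cauchy--Schwarz inequality, we get $\E\sup_{s\le t}e^{k|Z_s|}\le C_k$. Therefore
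\begin{equation}\label{eq:mom}
\E\sup_{s\le t}(\Psi_s/\Psi_0)^{\pm k}\le C_k\qquad\text{for }\Psi\in\{P,Q,\gamma\}.
\end{equation}

Let $\mathcal Z=\sqrt\nu\,\sup_{s\le t}|\log(E_s/E_0)|$. Since $\nu/b\le Fb\le1/\tau$,
\[
\int_0^t\frac{\sqrt\nu}\ell\,ds\le\int_0^t\sqrt{\rho/\tau}\,ds\le\int_0^t\frac{ds}{\gamma\tau^{3/2}}\lesssim\sup_{s\le t}\frac{\gamma_0}{\gamma_s}.
\]
So the last assertion of Theorem~\ref{thm:cons} gives $\E\mathcal Z^k\le C_k$.

Suppose that $t-\tau_*\le s\le t$, so that $\tau\le2\tau_*$. If $b>2|w|$, Lemma~\ref{lem:nd}(iv) gives $E_s\le E_0/2$ and hence $b/b'\lesssim\nu\lesssim\mathcal Z^2$. Otherwise $b/b'\le4$. Together with Lemma~\ref{lem:nd}(iii), this shows that at all such times
\begin{equation}\label{eq:end}
b/b'\lesssim1+\mathcal Z^2,\qquad p_j\gtrsim(\gamma_0/\gamma_s)^6,\qquad q_j\ge(b'/b)\,p_j.
\end{equation}

\medskip\noindent\emph{Step 3: the upper bound.}
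At time $t$ we have $\ip x{\wt u_j}^2\le P_t/p_j$ and $\ip{x'}{\wt v_j}^2\le Q_t/q_j$. The upper bound in \eqref{eq:main} follows from \eqref{eq:start}--\eqref{eq:end} and H\"older's inequality.

\medskip\noindent\emph{Step 4: the lower bound.}
By \eqref{eq:mom}, \eqref{eq:end} and Markov's inequality, for each $s\in[t-\tau_*,t]$ the matrix $M_s$ satisfies
\begin{equation}\label{eq:good}
P_s\ge cP_0,\qquad Q_s\ge cQ_0,\qquad b\le Cb',\qquad p_j\ge c
\end{equation}
with probability at least $1/2$. The constants do not depend on $s$.

Assume \eqref{eq:good}. Let $\varsigma_i$ be the singular values of $M_s$, padded with zeros, and let $\zeta=\sqrt w$ lie in the first quadrant. Then $b\asymp b'\asymp|w|$ and $|\zeta+\varsigma_i|^2\asymp|w|+\varsigma_i^2$. So both $p_i$ and $q_i$ are of order $\tau_*/|\zeta-\varsigma_i|^2$. Since $q_i\le1$ for all $i$ and $p_j\ge c$, we have $|\zeta-\varsigma_i|\gtrsim\sqrt{\tau_*}\gtrsim|\zeta-\varsigma_j|$. The triangle inequality gives
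\[
p_i\asymp\frac{\tau_*}{\tau_*+(\varsigma_i-\varsigma_j)^2}\quad(i\le n),\qquad q_i\asymp\frac{\tau_*}{\tau_*+(\varsigma_i-\varsigma_j)^2}\quad(i\le m).
\]
As $\sum_{i\le m}q_i=1$, the matrix $M_s/\sqrt{\tau_*}$ satisfies the hypothesis of Lemma~\ref{lem:last} with an absolute constant $K$. Take the corresponding $\varepsilon$ and $s=t-\varepsilon\tau_*$. On the event \eqref{eq:good} the lemma gives
\[
\E\big[\ip x{\wt u_j}^2\mid M_s\big]\gtrsim P_s\gtrsim P_0,
\]
and likewise for $\wt v_j$ and $Q_0$. With \eqref{eq:start}, this completes the proof.\qed

\subsection{Proof of the corollaries and of Theorem~\ref{thm:trunc}}\label{sec:45}

\begin{proof}[Proof of Corollary~\ref{cor:sq}]
(a) If $\nu=0$, then $b=b'=|w|$. With $z=\sqrt w$ we have $p_i=\frac\tau2(|z-\sigma_i|^{-2}+|z+\sigma_i|^{-2})$, and \eqref{eq:dirac} holds with $\delta=0$. This gives \eqref{eq:sq}.

(b) Apply (a) to $A=\theta I+H$ with $\sigma^2=2t$, and let $\theta\to\infty$. Then
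\[
(\wt A\wt A^T-\theta^2I)/(2\theta)\to H+(\Delta A+\Delta A^T)/2.
\]
The limit has the required law and almost surely has simple spectrum, so the expected squared overlaps converge. The points $z_j-\theta$ stay bounded and have imaginary part $\gtrsim\sigma$ by Lemma~\ref{lem:nd}(i). Every limit point therefore solves the two equations in (b).

For uniqueness, write $z=X+iY$, $f=\sum|z-a_k|^{-2}$ and $N=\sum\chi(\arg(z-a_k))$. Then $\nabla N=Y^2(\partial_Yf,-\partial_Xf)$ and $\partial_XN<0$. So the level set of $N$ is a graph over $Y>0$, along which $f$ is strictly monotone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sin}]
Sum \eqref{eq:main} over $j\le r$, taking $x=u_i$ for $i>r$, or $x=U_2U_2^Te_l$. For the $\ell_{2,\infty}$ bound, dominate the maximum of the squared row norms by their $\ell_k$ norm, and use Jensen's and Minkowski's inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
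Let $\mathsf D=\wt A_r-A_r$, and let $s_U,s_V$ be the Frobenius $\sin\Theta$ distances of the left and right subspaces. As in the decomposition of \cite{LW},
\[
\mathsf D\wt V_1=\Delta A\,\wt V_1+U_2\Sigma_2V_2^T\wt V_1,\qquad
\mathsf D\wt V_2=-U_1\Sigma_1V_1^T\wt V_2=U_1U_1^T(\Delta A\,\wt V_2-\wt U_2\wt\Sigma_2).
\]
Also $\wt U_2^T\mathsf D=-\wt U_2^TU_1\Sigma_1V_1^T$. Using $\wt\sigma_{r+1}\le\sigma_{r+1}+\|\Delta A\|$ and $s_U\le\sqrt r$, we obtain
\[
\sigma_{r+1}\max\{s_U,s_V\}\le\|\mathsf D\|_F\le3\sqrt r\,\|\Delta A\|+\sigma_{r+1}(s_U+s_V).
\]
By Corollary~\ref{cor:sin} and the standard bound $\E\|\Delta A\|^2\lesssim\sigma^2m$, it remains to prove $\E\|\mathsf D\|_F^2\gtrsim\sigma^2rm$.

We have $\|M_r\|_F^2=\max_\Pi\|\Pi M\|_F^2$, the maximum being over rank-$r$ orthogonal projections of $\R^n$. This function is convex, with gradient $2M_r$ almost everywhere. Put $\phi(s)=\E\|(M_s)_r\|_F^2$. Keeping the projection that is optimal at time $s$ shows that $\phi(s+u)\ge\phi(s)+rmu$. Differentiating $\phi(s)=\E\|(A+\sqrt s\,W_1)_r\|_F^2$ then gives
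\[
\E\ip{\mathsf D}{\Delta A}=\E\ip{\wt A_r}{\Delta A}=\sigma^2\phi'(\sigma^2)\ge\sigma^2rm.
\]
Since $\mathsf D$ has rank at most $2r$, we have $\ip{\mathsf D}{\Delta A}\le\sqrt{2r}\,\|\mathsf D\|_F\|\Delta A\|$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:der}}]
We use \eqref{eq:elem} throughout. Since $\ell\ge Y$, the norm $\nn\cdot$ satisfies
\[
|\zeta|\le\nn\zeta,\qquad\nn{\zeta\zeta'}\le\nn\zeta\nn{\zeta'},\qquad\nn{1/\zeta}=\nn\zeta/|\zeta|^2,\qquad\nn{w-\lambda}\le2|w-\lambda|\quad(\lambda\ge0).
\]
In particular $\nn\beta\le2|\beta|$ and $\nn w\le2b$. Put
\[
\alpha_k=b(b+\lambda_k)|\beta_k|^3,\qquad H_k=\alpha_k/|D|,\qquad\eta_k=|\beta_k|+H_k/\ell.
\]
We have $\nn D\lesssim|D|$. This is clear if $X\ge0$. If $X<0$, it follows from $\nn D\lesssim\sum\alpha_k$ and Lemma~\ref{lem:nd}(ii). Hence
\[
\nn{1/D}\lesssim1/|D|,\qquad\nn{\partial_kw}\lesssim H_k,\qquad\nn{h'(\lambda_k)}\lesssim H_k|\beta_k|.
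\]
Lemma~\ref{lem:nd}(ii) gives $|D|\gtrsim\ell S$ and $|D|\gtrsim b^2/\ell^3$, and therefore $|D|\gtrsim b\sqrt S/\ell$. Consequently
\begin{equation}\label{eq:H}
\sum\lambda_kH_k^2\lesssim\frac{\rho b^2S}{|D|^2}\lesssim\rho\ell^2,\qquad
\sum\lambda_kH_k\eta_k\le\frac{bS}{|D|}+\frac1\ell\sum\lambda_kH_k^2\lesssim\rho\ell.
\end{equation}

We turn to second derivatives. We have $|\partial_kF|\lesssim|\beta_k|^3+H_k\sum_l|\beta_l|^3$, and $\sum_l|\beta_l|^3$ is at most both $F/\ell$ and $\sqrt{SF}/b$. From $b^2=|w|^2+\nu/F$ and $\nu\le Fb^2$ we get $|\partial_kb|\lesssim H_k+b|\partial_kF|/F$. As $F\le S$, it follows that
\begin{equation}\label{eq:db}
|\partial_k\log F|+|\partial_k\log b|\lesssim\eta_k,\qquad|\partial_kb|\lesssim H_k\sqrt{S/F}+b|\beta_k|^3/F.
\end{equation}
Differentiating $L(\lambda_k)$ through $\lambda_k$, $w$ and $b$ gives $\nn{\partial_k(L(\lambda_k))}\lesssim\alpha_k\eta_k$. Doing the same for $D$ gives
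\[
\nn{\partial_kD}\lesssim\alpha_k|\beta_k|+SH_k+\sqrt{SF}\,|\partial_kb|\lesssim\frac{|D|H_k}\ell+b|\beta_k|^3\sqrt{S/F}\lesssim|D|\eta_k.
\]
The last step uses $|\beta_k|^2\le\sqrt F/\ell$ and $b\sqrt S/\ell\lesssim|D|$. Thus $\nn{\partial_k^2w}\lesssim H_k\eta_k$, and \eqref{eq:H} proves the bounds on $w$.

By Lemma~\ref{lem:nd}(i), $Fb^2\gtrsim1+\nu$. Hence $\sum\lambda_ke(\lambda_k)^2\lesssim\rho/(Fb^2)\lesssim\rho/(1+\nu)$. By \eqref{eq:db}, both $\partial_k^2\log E$ and $e'(\lambda_k)$ are $O(e(\lambda_k)\eta_k)$. By \eqref{eq:H} and the Cauchy--Schwarz inequality,
\[
\sum\lambda_ke(\lambda_k)\eta_k=\frac{\sum\lambda_k|\beta_k|^3}{Fb}+\frac1\ell\sum\lambda_ke(\lambda_k)H_k\lesssim\frac1\ell+\frac\rho{\sqrt{1+\nu}}.
\]

Finally, \eqref{eq:dw} and Lemma~\ref{lem:nd}(ii) give $\nn{\partial_\tau w}\lesssim b/(\tau^2|D|)\lesssim\ell\gamma^2$. So the logarithmic $\tau$-derivatives of $Y$, of $|w-\lambda|$ for $\lambda\ge0$, and hence of $F,b,b'$, are $O(\gamma^2)$. The same is true of $\tau$ and $E$, because $1/\tau=\gamma^2/\kappa$ and $|\partial_\tau\log E|\le\gamma^2/(Fby^2)$. The quantities $p_i,q_i,\gamma$ are built from these and the constants $\lambda_i\ge0$ by sums, products and powers.
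\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:last}}]
Write $\E_A$ for expectation when the signal is $A$. For any $A'$ and any measurable $f$ with values in $[0,1]$, the Cauchy--Schwarz inequality applied to the Gaussian likelihood ratio gives
\begin{equation}\label{eq:CM}
\E_Af(\wt A)\ge\big(\E_{A'}f(\wt A)\big)^2\exp\big(-\|A-A'\|_F^2/\varepsilon\big).
\end{equation}

\noindent\emph{Step 1: isolating $\sigma_j$.}
Form $A'$ from $A$ by replacing $\sigma_j$ with $\sigma_j+1$, and $\sigma_k$ with $\max\{\sigma_k,\sigma_j+2\}$ for $k<j$. By the hypothesis, $\|A-A'\|_F^2\lesssim K$.

For a matrix with singular values $\varsigma_k$, let $\mathcal M=\{\pm\varsigma_k:k\le n,\ k\ne j\}$ and $\alpha_\mu=1/(\varsigma_j-\mu)$. Put
\[
Z_1=\sum_{\mu\in\mathcal M}\alpha_\mu^2,\qquad Z_2=\frac{\nu+1}{\varsigma_j^2},\qquad Z=Z_1+Z_2.
\]
The function $Z$ is smooth wherever $\varsigma_j$ is simple and positive, and $Z(A')\le K':=CK$.

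In the coordinates $\varsigma_k$, the generator \eqref{eq:gen} has unit diffusion and drift $\nu/(2\varsigma_k)+\sum_{l\ne k}\varsigma_k/(\varsigma_k^2-\varsigma_l^2)$. The drift of $\varsigma_j-\mu$ is therefore
\[
\alpha_\mu-\frac1{2\alpha_\mu}\Big(\frac\nu{\varsigma_j\mu}+\sum_{\mu'\ne\pm\mu}\frac{\alpha_{\mu'}}{\mu-\mu'}\Big).
\]
Symmetrize using $\alpha_\mu-\alpha_{\mu'}=(\mu-\mu')\alpha_\mu\alpha_{\mu'}$, and pair $\mu$ with $-\mu$ in the term containing $\nu$. This gives
\[
\LL Z_1=\frac12\sum_\mu\sum_{\mu'\ne\pm\mu}\alpha_\mu^2\alpha_{\mu'}^2+4\sum_\mu\alpha_\mu^4+\sum_{k\ne j}\frac{4\nu}{(\varsigma_j^2-\varsigma_k^2)^2}.
\]
Also
\[
\LL Z_2=Z_2\Big(\frac{3-\nu}{\varsigma_j^2}-\sum_{k\ne j}\frac2{\varsigma_j^2-\varsigma_k^2}\Big).
\]
Thus $\LL Z\le CZ^2$. Run the Brownian motion from $A'$, and let $\theta$ be the first time at which $Z=4K'$. By Dynkin's formula and Markov's inequality, $\mathbb P(\theta\le\varepsilon)\le\frac14+CK'\varepsilon$.

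\medskip\noindent\emph{Step 2: the diagonal overlap.}
Let $f_k(M)=\ip{u_j}{u_k(M)}^2$. Taking the residue of \eqref{eq:res} at $\varsigma_j^2$ gives the rectangular form of the one-particle eigenvector moment flow \cite{BY}:
\[
\LL f_j=\sum_{k\ne j}\frac{\varsigma_j^2+\varsigma_k^2}{(\varsigma_j^2-\varsigma_k^2)^2}(f_k-f_j)\ge-Z.
\]
For right singular vectors the sum runs up to $m$, and the same inequality holds. Since $f_j(A')=1$,
\[
\E_{A'}\ip{u_j}{\wt u_j}^2\ge1-4K'\varepsilon-\mathbb P(\theta\le\varepsilon)\ge\tfrac12
\]
for $\varepsilon=c/K$. By \eqref{eq:CM}, $\E_A\ip{u_j}{\wt u_j}^2\ge c_K$, and likewise for $v_j$. Here and below $c_K>0$ may decrease from line to line.

\medskip\noindent\emph{Step 3: the other overlaps.}
Reflecting both $u_i$ and $v_i$ (only $v_i$ if $i>n$) preserves $A$ and the law of the noise. It changes the sign of the $i$th overlap relative to the others. Cross terms therefore have mean zero, and it suffices to treat $x=u_i$ with $i\ne j$.

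Let $\varphi=1/(1+|\sigma_i-\sigma_j|)$. Form $A''$ from $A$ by rotating both planes $\operatorname{span}(u_j,u_i)$ and $\operatorname{span}(v_j,v_i)$ through the angle $\varphi$. Then $\|A-A''\|_F\lesssim\varphi|\sigma_i-\sigma_j|\le1$. The law of $|\ip{u_i}{\wt u_j}|$ under $A''$ is that of
\[
|\ip{u_i}{\wt u_j}\cos\varphi+\ip{u_j}{\wt u_j}\sin\varphi|
\]
under $A$. Given their absolute values, the two terms have the same sign with probability at least $1/2$. So $f=\min\{1,\ip{u_i}{\wt u_j}^2/\varphi^2\}$ satisfies
\[
\E_{A''}f\gtrsim\E_A\ip{u_j}{\wt u_j}^2\ge c_K.
\]
By \eqref{eq:CM}, $\E_Af\ge c_K$, and hence $\E_A\ip{u_i}{\wt u_j}^2\ge c_K\varphi^2$. The proof for $v_i$ is the same, except that for $i>n$ only $\operatorname{span}(v_j,v_i)$ is rotated.
\end{proof}

\end{document}
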